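# On correlation functions in string theory on deformed $AdS_3\times\mathcal N$ with $k=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the tree-level correlation functions of the single-trace $T\bar T$ deformation of the decoupled fermionic string on $AdS_3\times\mathcal N$ with $k=1$, and of its bosonic analog. For every winding and every level-matched (NS,NS) state of the seed $\mathbb R\times\mathcal N$, we construct a physical vertex operator to all orders in the deformation. The $n$-point functions of these operators are given in closed form by a sum over covering maps with logarithmic branch points. For two points we sum the series. For the affine currents and the stress-energy tensor, the result corrects an earlier string-theory prediction and agrees with field theory through second order.

## 1 Introduction

It was argued in [1] that at $k=1$ ($k=3$ in the bosonic case) there is a string theory on $AdS_3\times\mathcal N$ that contains only long strings, and is dual to the symmetric product with seed $\mathbb R\times\mathcal N$. Chakraborty and Giveon [2] described it as a limit of the standard theory, gave winding-one representatives of its currents and stress-energy tensor, and turned on the single-trace $T\bar T$ deformation of [3]. They predicted the deformed two-point functions of these operators using the rule of [4,5]: Fourier transform the undeformed answer, and shift the weight $h$ by an amount proportional to $\lambda p^2/w$.

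More recently, Dei and Naderi [6] constructed several physical winding-one operators in the deformed tensionless string on $AdS_3\times S^3\times\mathbb T^4$, and computed a two-point function that obeys the same rule. They left open the higher-point functions, the twisted sectors, and the deformation of a generic state. For the $T\bar T$ deformation of a single CFT, the leading logarithms [7,8] and the large-momentum behavior [9] are known, and BRST-invariant dressed operators were constructed for $c=24$ in [10].

This paper answers two questions.

The first is: *which worldsheet operators describe the boundary operators after the deformation?* We show that shifting the weight is not enough, since the resulting operators violate the super-Virasoro constraints. We then construct physical operators in all winding sectors, using a normal form of the boundary coordinate near the insertion.

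The second is: *what are their correlation functions?* The answer, for any number of operators with any windings, is eq. (3.2). It is our main result. It leads to the two-point function (3.9) in every twisted sector, and to eq. (3.12) for the currents and the stress-energy tensor. The latter differs from the predictions of [2] at first order in the coupling. We show that this difference cannot be removed by a local redefinition of the operators, and that conformal perturbation theory selects (3.12).

Several ingredients are due to others. We use the free-field description of long strings of [11–13] and the covering-space method of [14]. Logarithmic maps and their critical points come from Mandelstam's light-cone diagrams [15] (see [16] for non-critical dimensions), and were applied to $T\bar T$ in [17]. Dressing operators by a field-dependent change of coordinates appears in [10].

We work on the sphere and in the (NS,NS) sector. The $n$-point functions are obtained to all orders in the coupling, at separated points. In section 2 we construct the operators, in section 3 we compute their correlators, and in section 4 we discuss what remains open. Three calculations are given in the appendices.

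## 2 Operators in string theory on deformed $AdS_3\times\mathcal N$

We first fix the undeformed theory (subsection 2.1) and solve its deformation (subsection 2.2). We then test the weight-shifted operators (subsection 2.3) and construct physical ones (subsection 2.4).

### 2.1 The decoupled theory – a review

The two strings can be treated together. Set $\sigma=\frac12$ for the fermionic string with $k=1$. Set $\sigma=1$, and drop all odd variables, for the bosonic string with $k=3$. Physical operators are (super)primaries of weight $(\sigma,\sigma)$. The seed $\mathbb R\times\mathcal N$ has central charge
$$c=24\sigma-6 . \tag{2.1}$$
In the fermionic case, $\mathbb R$ stands for a free boson $\phi$ together with its partner $\psi_\phi$.

The Wakimoto fields are $\beta=J^-$, the boundary coordinate $\gamma$, the radial field $\Phi$, and their superpartners. The partner of $\gamma$ is $\psi$. We take $\Phi(z)\Phi(0)\sim-\log|z|^2$, so that $E_u=e^{-\sqrt2u\Phi}$ has weight $u(1-u)$.

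Near an insertion at $(z_i,\theta_i)$, let $t=z-z_i-\theta\theta_i$ and $\tau=\theta-\theta_i$. Expand the superfield $\gamma+\theta\psi$ as $\sum_m(a_m+\tau\psi_m)t^m$, and call $a_m,\psi_m$ its jets.

Consider operators $F_iU_i$, where $F_i$ is a function or distribution of the jets and their conjugates, and $U_i$ is built from the radial multiplet and $\mathcal N$. Their correlators are integrals over rational maps [11–13],
$$\Big\langle\prod_iF_iU_i\Big\rangle=\int d\mu_d\,\prod_iF_i\;\Big\langle\prod_{a=1}^dE_1(\lambda_a,\theta_a)\prod_iU_i\Big\rangle , \tag{2.2}$$
where
$$\gamma+\theta\psi=\gamma_\infty+\sum_{a=1}^d\frac{\xi_a+(\theta-\theta_a)\pi_a}{z-\lambda_a-\theta\theta_a},\qquad d\mu_d=\frac{d^2\gamma_\infty}{d!}\prod_a\frac{d^2\lambda_a\,d^2\xi_a\,d^2\theta_a\,d^2\pi_a}{|\xi_a|^{4\sigma}} . \tag{2.3}$$
The power of $\xi_a$ is the one for which each pole insertion is marginal. We take (2.2) as the definition of the decoupled theory.

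A long string with winding $w\ge1$ and $j=\frac12+is$ is created at the boundary point $x$ by
$$\delta(a_0-x)\prod_{m=1}^{w-1}\delta(a_m)\prod_{m=0}^{w-1}\psi_m\;a_w^{-\mu}\,E_{j-w/2}, \tag{2.4}$$
times the right-moving analog and an operator in $\mathcal N$. The exponent $\mu$ is fixed by the mass-shell condition. Conservation of the $\Phi$ charge gives $\sum_is_i=0$ and $d=1+\frac12\sum_i(w_i-1)$.

### 2.2 The deformation

We add $-\frac\kappa\pi\int d^2z\,\beta\bar\beta$ to the action, with $d^2z=d\,{\rm Re}z\;d\,{\rm Im}z$. We work in momentum space, where $F_i$ depends on $a_0$ through $e^{i(p_ia_0+\bar p_i\bar a_0)}$ and $\sum_ip_i=0$. Define
$$\delta_i=\kappa p_i\bar p_i,\qquad \ell_i=-i\kappa\bar p_i,\qquad \bar\ell_i=-i\kappa p_i .$$
The quantity $\delta$ is the weight shift $\alpha'\lambda p^2/4$ of [2].

The current $\beta(u)$ is singular only at the points $z_i$. Its Ward identity therefore replaces it by $-\sum_{i,m}(u-z_i)^{-m-1}\partial/\partial a_{i,m}$. These derivatives commute, so the perturbation exponentiates. All the integrals that occur are derivatives of
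$$\int\frac{d^2u}{(u-z_i)(\bar u-\bar z_j)}=-\pi\log|z_{ij}|^2+{\rm const}. \tag{2.5}$$

The constant drops out by momentum conservation. Terms with $i=j$ are removed by normal ordering, which sets the renormalization scale to one. Terms with derivatives in both $z_i$ and $\bar z_j$ vanish at separated points. What remains has two effects:

1. The integrand of (2.2) is multiplied by $\prod_{i<j}|z_{ij}|^{2\kappa(p_i\bar p_j+p_j\bar p_i)}$.
2. The jets other than $a_0$ are evaluated on
$$X(z)=\gamma(z)+\sum_j\ell_j\log(z-z_j), \tag{2.6}$$
with the operator's own logarithm left out. The same holds for the right-movers, with $\bar\ell_j$.

In the fermionic string, the deformation is the top component of the product of the superfields of $J^-$ and $\bar J^-$. It is again Gaussian, and the rule holds with $z-z_j\to z-z_j-\theta\theta_j$. In components, the extra term arises because the pole of $\partial X$ adds $\ell_j\psi^-$ to $G_{-1/2}$ at $z_j$.

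Thus, near an operator of momentum $p$, the boundary coordinate is
$$X=\ell\log t+\sum_{m\ge0}(a_m+\tau\psi_m)t^m . \tag{2.7}$$
The stress tensor contains $-\beta\,\partial X$. The singular part of $\beta$ differentiates with respect to the jets, while its regular part, multiplied by $\ell/t$, contributes only to $L_{-1}$. Hence $L_m$ with $m\geq0$, and similarly $G_r$ with $r>0$, act on $F$ as changes of coordinates in the series (2.7), *including its logarithm*. In particular, the deformation adds the terms
$$L_0\supset\ell\frac{\partial}{\partial a_0}=\delta,\qquad L_1\supset\ell\frac\partial{\partial a_1},\qquad G_{1/2}\supset\pm\ell\frac\partial{\partial\psi_0} . \tag{2.8}$$

### 2.3 The weight-shifted operators

The first term in (2.8) is the origin of the shift $h\to h+\delta/w$. The other two are not taken into account by that shift.

The winding-one operators of [2] for the current $\mathcal K^a$ and the stress-energy tensor $\mathcal T$ share the right-moving factor $\bar\psi\,\Phi^{w=1,j=1/2}_h$. At $h=1+\delta$, its dependence on the jets is $\bar\psi_0\,\bar a_1^{-\delta}e^{i(pa_0+\bar p\bar a_0)}$. The undeformed part of $\bar G_{1/2}$ varies $\bar a_1$ into $\bar\psi_0$, and gives zero since $\bar\psi_0^2=0$. Therefore
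$$\bar G_{1/2}\;\bar\psi_0\,\bar a_1^{-\delta}e^{i(pa_0+\bar p\bar a_0)}=\pm\bar\ell\;\bar a_1^{-\delta}e^{i(pa_0+\bar p\bar a_0)}\neq0 . \tag{2.9}$$
These operators fail to be physical at first order in $\kappa$.

### 2.4 Physical operators

Fix $w\ge1$ and suppose that $a_w\ne0$. We claim that there are superconformal coordinates $(y,\vartheta)$, centered at the insertion, in which
$$X=\ell\log y+\sum_{m=0}^{w-1}(b_m+\vartheta\eta_m)\,y^m+y^w . \tag{2.10}$$
They are formal series in $\ell$, $a_1,\dots,a_{w-1}$ and the odd jets. They are unique up to a rotation of $y$ by a $w$-th root of unity and the sign of $\vartheta$. (The even part of this statement is a standard normal form for one-forms; cf. [18].)

To prove it, start at zeroth order from $y^w=\sum_{m\ge w}a_mt^m$. An infinitesimal change of coordinates that fixes the origin has an even and an odd parameter, $\chi(y)$ and $\epsilon(y)$, both vanishing at $y=0$. It changes $y^w$ by $wy^{w-1}(\chi+\vartheta\epsilon)$. These variations span exactly the terms that are absent from (2.10), and they determine $\chi$ and $\epsilon$ uniquely. The claim follows order by order.

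Let $\rho=\partial y$ at the insertion. Comparing (2.7) with (2.10) gives
$$b_0=a_0-\ell\log\rho,\qquad e^{ipb_0}=e^{ipa_0}\rho^{-\delta}.$$

Now let $O$ be any (NS,NS) state of the seed, with radial momentum $s$ and weights obeying $\Delta-\bar\Delta\in w\mathbb Z$. Write it in terms of oscillators acting on $e^{-i\sqrt2s\phi}$, and replace the multiplet of $\phi$ by that of $\Phi$. With $y_A$ the $w$ roots of $wy^w+\ell=0$, define
$$\widehat O=\;:\!O(0)\,E_{1/2}(0)\prod_{A=1}^wE_{-1/2}(y_A)\!:\;. \tag{2.11}$$
Expanding around $y=0$, with the roots $\bar y_A$ of $w\bar y^w+\bar\ell=0$ for the right-movers, gives a power series in $\ell,\bar\ell$ whose coefficients are local operators. The extra charges sit at the pole and the zeros of $\partial X$. They account for the fact that the seed boson is $\Phi+\frac1{\sqrt2}\log|\partial X|^2$ (cf. [19]).

Let $\widehat O^{(y)}$ denote this state inserted in the local coordinates $(y,\vartheta)$. Our vertex operator is
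$$V^w_O(p)=|\rho|^{2\sigma-2\delta}\,e^{i(pa_0+\bar p\bar a_0)}\prod_{m=1}^{w-1}\delta^{(2)}(b_m)\prod_{m=0}^{w-1}\eta_m\bar\eta_m\;\widehat O^{(y)} . \tag{2.12}$$
Here and below $|f|^2=f\bar f$, where $\bar f$ is built from the right-movers and $\bar\ell$.

**The operator (2.12) is a (super)primary of weight $(\sigma,\sigma)$, to all orders in $\kappa$.** By subsection 2.2, it is enough to examine a change of the original coordinates $(t,\tau)$ that fixes the insertion point. The coordinates $(y,\vartheta)$ are defined by $X$ alone, so $b_m$, $\eta_m$ and $\widehat O^{(y)}$ do not change. Neither does $e^{ipa_0}\rho^{-\delta}=e^{ipb_0}$. The remaining factor, $|\rho|^{2\sigma}$, transforms as a primary of weight $(\sigma,\sigma)$. Finally, the choice of root in (2.10) changes (2.12) by a power of $e^{2\pi i(\Delta-\bar\Delta)/w}=1$.

Some remarks:

- Each order in $\kappa$ involves finitely many jets. To see this, give $\ell,a_m,\psi_m$ the degrees $-w$, $m-w$, $m+\frac12-w$. The construction is homogeneous, and only finitely many variables have negative degree. At a fixed order in those, the variables of positive degree appear polynomially. At a fixed order in $\ell$, the delta functions give finitely many derivatives of $\delta^{(2)}(a_1),\dots,\delta^{(2)}(a_{w-1})$.
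- At $\kappa=0$, for $O$ an exponential of $\phi$ times a superprimary of $\mathcal N$, (2.12) reduces to the Fourier transform of (2.4). A primary $O$ corresponds to a boundary operator of weight $h=\frac\Delta w+\frac{c(w^2-1)}{24w}$.
- A primary made of jets and seed fields is fixed by its value on jets in normal form. At $w=1$, every such primary proportional to $\eta_0\bar\eta_0$ is therefore of the form (2.12), with $O$ a $p$-dependent combination of seed states. This is the usual freedom of operator mixing.
- A further GSO projection selects a subset of the states $O$. It does not affect the formulas below.

## 3 Correlation functions

We derive the general formula in subsection 3.1 and make it explicit for winding one in subsection 3.2. Two-point functions are summed in subsection 3.3, and the currents and stress-energy tensor are treated in subsection 3.4.

### 3.1 The $n$-point function

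Call $X$ in (2.6) a *deformed covering map* if $b_{i,1}=\dots=b_{i,w_i-1}=0$ at every $z_i$. Equivalently, $X=\ell_i\log y_i+b_i+y_i^{w_i}$ near $z_i$, where $b_i\equiv b_{i,0}$.

At $\kappa=0$ these are the genus-zero coverings with ramification $w_i$ over the points $x_i=\gamma(z_i)$. The Jacobian of appendix A is non-zero there. Hence each such covering has a unique deformation, as a series in the $\ell_j$ at fixed $x_i$.

The derivative $\partial X$ has $w_i$ zeros $\zeta_A$ near $z_i$. This accounts for all of its $2d+n-2$ zeros. Let $\partial X\simeq C/z^2$ at infinity, and define
$$W=C^2\prod_{a=1}^d\xi_a^{-2}\prod_{i=1}^n\frac{y_i'(z_i)}{\prod_{A\in i}y_i'(\zeta_A)} . \tag{3.1}$$

**The tree-level string amplitude of $n\geq2$ operators (2.12) is**
$$\boxed{\;\mathcal G(p_1,\dots,p_n)=\sum_X\int\prod_{i=1}^nd^2b_i\;\;\mathcal E\;|W|^{c/12}\,\Big\langle\prod_{i=1}^nO_i^{(y_i)}\Big\rangle_{\mathbb R\times\mathcal N}\;} \tag{3.2}$$
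where
$$\mathcal E=e^{i\sum_i(p_ix_i+\bar p_i\bar x_i)}\prod_{i<j}|z_{ij}|^{2\kappa(p_i\bar p_j+p_j\bar p_i)}\prod_i|\rho_i|^{-2\delta_i} . \tag{3.3}$$
The sum runs over deformed covering maps modulo Möbius transformations, and the last factor in (3.2) is a correlator of the *undeformed* seed. The equality holds up to an overall constant, and a constant factor for each operator that depends only on $w_i$ and $s_i$. Although $b_i$ contains logarithms, the form $db_i$ is single-valued. Up to a constant phase, $\mathcal E$ is $e^{i\sum(p_ib_i+\bar p_i\bar b_i)}$.

The meaning of (3.2) as a series is as follows. Use the $x_i$ as integration variables and expand in $\kappa$. Each order is $e^{i\sum(p_ix_i+\bar p_i\bar x_i)}$ times a polynomial in the momenta, whose coefficients are smooth for distinct $x_i$. Replace $p_i\to i\partial_i$ and $\bar p_i\to i\bar\partial_i$, with the derivatives standing on the left. This gives the position-space correlator $G(x_1,\dots,x_n)$ at separated points, with no further regularization.

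The derivation has four steps.

1. By subsection 2.2, the amplitude is an integral over the parameters (2.3) and the points $(z_i,\theta_i)$, modulo the (super-)Möbius group. There are $M=2d+n-2=\sum_iw_i$ even moduli. In the fermionic string there are also $M$ odd ones. The exponentials in (2.12), together with $|\rho_i|^{-2\delta_i}$, give $\mathcal E$.
2. The product of the $M$ odd functions $\eta_{i,m}$ has top degree in the odd moduli. It equals their product times the determinant of the linearized map. All other factors can thus be evaluated at vanishing odd moduli.
3. Change the even variables to the $M$ quantities $b_{i,m}$, and integrate over those with $m\geq1$ using the delta functions. Since we Taylor expand in $\ell_j$ and $\bar\ell_j$ separately, this can be done as if they were complex conjugates. Appendix A shows that the even and odd Jacobians, together with $\prod|\xi_a|^{-4\sigma}\prod|\rho_i|^{2\sigma}$, give $|W|^{2\sigma}$.
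4. Appendix B shows that the correlator of the radial multiplet and $\mathcal N$ equals $|W|^{-1/2}$ times the seed correlator.

The total power of $|W|$ is $2\sigma-\frac12=\frac c{12}$, by (2.1). This establishes (3.2). At $\kappa=0$ it is the covering-space formula [14] for the symmetric product, as the duality of [1] requires.

### 3.2 Winding one

When all $w_i=1$, we have $d=1$ and can fix $\gamma(z)=z$. Sending the pole to infinity gives $C^2/\xi^2\to1$. Near $z_i$, write $X=\ell_i\log(z-z_i)+g_i(z)$, and let $\zeta_i$ be the nearby zero of $\partial X$. In the normal form this zero is at $y=-\ell_i$. Comparing $X$ and $\partial^2X$ there in the two coordinates, we find
$$\rho_i=g_i'(\zeta_i)\exp\Big[-1-\frac{g_i(\zeta_i)-g_i(z_i)}{\ell_i}\Big],\qquad \omega_i^2\equiv y_i'(\zeta_i)^2=-\ell_i\,\partial^2X(\zeta_i). \tag{3.4}$$
Appendix A gives $\prod db_i=\prod\omega_i\,dz_i$. For Virasoro primaries of the seed, (3.2) becomes
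$$\mathcal G=\int\prod_id^2z_i\,e^{i(p_iz_i+\bar p_i\bar z_i)}\prod_{i<j}|z_{ij}|^{2\kappa(p_i\bar p_j+p_j\bar p_i)}\prod_i\Big|\rho_i^{\frac c{24}-h_i-\delta_i}\,\omega_i^{1-\frac c{24}}\Big|^2\Big\langle\prod_iO_i(z_i)\Big\rangle , \tag{3.5}$$
with $h_i\to\bar h_i$ in the right-moving factor.

To first order, both $\rho_i$ and $\omega_i$ equal $1+\sum_{j\ne i}\ell_j/z_{ij}$. Passing to position space, we obtain
$$G^{(1)}=-\kappa\sum_{i\ne j}\Big[\log|x_{ij}|^2\,\partial_i\bar\partial_j+\frac{h_i}{x_{ij}}\bar\partial_j+\frac{\bar h_j}{\bar x_{ji}}\partial_i\Big]G^{(0)} . \tag{3.6}$$

This can be compared with an insertion of $\frac\kappa\pi\int d^2u\,T\bar T$ in the seed. Use $T(u)\to\sum_i\big[h_i(u-x_i)^{-2}+(u-x_i)^{-1}\partial_i\big]$, integrate with (2.5), and remove the terms with $i=j$ by renormalization. The result is exactly (3.6), including the non-logarithmic terms, for every $n$.

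### 3.3 Two-point functions

Take a primary $O$ and its conjugate, with $p_1=-p_2=p$, and first let $w=1$. Set $x=z_{12}$, and define $q=v+O(v^2)$ by $v\equiv\ell/x=q/(1+q)^2$. Then $\zeta_1=z_1-\ell(1+q)$, and (3.4) gives, for both operators,
$$\rho=\frac{e^q}{(1+q)^2},\qquad\omega^2=\frac{1-q}{1+q}. \tag{3.7}$$

Appendix C shows that general $w$ is obtained from $w=1$ by the replacements $\kappa\to\kappa/w$ and $c\to wc$, with $h$ the boundary weight. *For the rest of this subsection, $\ell,\delta,c$ stand for $\ell/w,\delta/w,wc$.* Dropping the delta functions for conservation of $p$ and $s$,
$$\mathcal G=\int d^2x\,\frac{e^{i(px+\bar p\bar x)}}{x^{2h+2\delta}\,\bar x^{2\bar h+2\delta}}\;R_h\Big(\frac\ell x\Big)R_{\bar h}\Big(\frac{\bar\ell}{\bar x}\Big),\qquad R_h(v)=\omega^{2-\frac c{12}}\rho^{\frac c{12}-2h-2\delta}=\sum_{m\geq0}R_{h,m}v^m . \tag{3.8}$$

For $2\bar h\notin\mathbb Z$, we integrate term by term using
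$$\int d^2x\,e^{i(px+\bar p\bar x)}x^{-a}\bar x^{-b}=\pi\,i^{a-b}\,\frac{\Gamma(1-b)}{\Gamma(a)}\,p^{a-1}\bar p^{\,b-1}.$$
Raising $a$ by one multiplies the right side by $ip/a$, and raising $b$ by one multiplies it by $i\bar p/b$. Since $ip\ell=i\bar p\bar\ell=\delta$, the double sum factorizes:
$$\mathcal G=\pi^2i^{2h-2\bar h}\,p^{2h-1}\bar p^{\,2\bar h-1}(p\bar p)^{2\delta}\,\frac{A_h(\delta)A_{\bar h}(\delta)}{\sin\pi(2\bar h+2\delta)},\qquad A_h(\delta)=\sum_{m\ge0}\frac{R_{h,m}\,\delta^m}{\Gamma(2h+2\delta+m)} . \tag{3.9}$$
The function $R_h$ is analytic for $|v|<\frac14$ and entire in $\delta$. The series for $A_h$ therefore converges for all $\delta$ and defines an entire function.

For $\delta>0$, apply Hankel's formula for $1/\Gamma$ in the variable $1/v=u+2+1/u$. This gives the Bessel-type integral
$$A_h=\delta^{1-2h-2\delta}e^{2\delta}\int\frac{du}{2\pi i}\,u^{-2h-2\delta}\Big(1-\frac1u\Big)^{2-\frac c{24}}\Big(1+\frac1u\Big)^{-\frac c8}e^{\delta u-(\delta+2h-\frac c{12})/u}. \tag{3.10}$$
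The contour comes from $-\infty$, circles the unit disk counterclockwise, and returns.

With $u=e^\alpha$, the large-$\delta$ exponent is $2\delta(\sinh\alpha-\alpha)\simeq\delta\alpha^3/3$. Its steepest-descent path is that of $J_\nu(\nu)$, which lies in $|u|>1$ except at $u=1$. Expanding there, we get
$$A_h\simeq\frac{2^{-c/8}\,3^{-c/72}\,e^{c/12-2h}}{\Gamma(c/72)}\;\delta^{\frac c{72}-2h}\Big(\frac e\delta\Big)^{2\delta}. \tag{3.11}$$
Thus (3.9) has the falloff $(p\bar p)^{-2\delta}$ and the inverse sine found in [9].

The weight-shift rule of [4–6] amounts to keeping only the term $m=0$ in $A_h$. For generic weights, the ratio of the two answers is a power series $1+O(\delta)$, which can be absorbed in the normalization of the operator. Our result is therefore compatible with theirs in that case. For chiral operators the ratio is not of this form, as we show next.

### 3.4 The deformed two-point functions of $\mathcal K^a$ and $\mathcal T$

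Take $w=1$ and a chiral seed operator of weight $(h,0)$. The currents $\mathcal K^a$ are primaries with $h=1$, so (3.8) applies as it stands.

For the stress-energy tensor, $h=2$ and $T^{(y)}=\rho^{-2}\big(T-\frac c{12}\{y,z\}\big)$. Matching (2.7) with (2.10) through order $t^2$ gives $\{y,z\}=6a_2/\ell-3(a_1^2-\rho^2)/\ell^2$. Here $a_1=1-v$ and $a_2=v^2/2\ell$, so $x^2\{y,z\}=3(\rho^2-1+2v)/v^2$ at both points. For $\mathcal T$, one must therefore compute $A_2$ from
$$R_2(v)\Big[1+\frac c8\,\frac{(\rho^2-1+2v)^2}{v^4}\Big]$$
in place of $R_2(v)$.

Since $2\bar h$ is now an integer, individual terms in (3.8) have divergent Fourier transforms. Shift $(h,0)\to(h+\varepsilon,\varepsilon)$, an operation that is continuous at separated points. Then (3.9) is proportional to
$$\frac{p^{2h-1}}{\bar p}(p\bar p)^{2\delta+2\varepsilon}f(\delta,\varepsilon),\qquad f=\frac{\pi A_{h+\varepsilon}A_\varepsilon}{\sin2\pi(\delta+\varepsilon)} .$$
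The expression $(p^{2h-1}/\bar p)\,[f(\delta,\varepsilon)-f(0,\varepsilon)]$ is polynomial in the momenta at each order in $\kappa$, so it is a contact term. After subtracting it, the limit $\varepsilon\to0$ exists, and $f(0,\varepsilon)\to1/\Gamma(2h)$. Up to contact terms,
$$\boxed{\;\mathcal G=\mathcal G_0\left[1+\frac{\pi\,\Gamma(2h)\,A_h(\delta)A_0(\delta)}{\sin2\pi\delta}\Big((p\bar p)^{2\delta}-1\Big)\right]\;} \tag{3.12}$$
where $\mathcal G_0\propto p^{2h-1}/\bar p$ is the undeformed correlator. With $c=6$ and $h=1,2$, this gives the two-point functions of $\mathcal K^a$ and $\mathcal T$ in deformed $AdS_3\times\mathbb T^3$.

To expand (3.12), note that $\log\rho=-v-v^2+\dots$ and $\log\omega^2=-2v-4v^2+\dots$. Hence $R_{0,1}=2\delta-2$ and $R_{0,2}=\frac c{12}-2+O(\delta)$. The terms of order $\delta$ in $A_0$ cancel:
$$A_0=\frac{2\delta+(2\delta-2)\delta}{\Gamma(1+2\delta)}+\Big(\frac c{12}-2\Big)\delta^2+O(\delta^3)=\frac c{12}\,\delta^2+O(\delta^3).$$
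The first logarithm in (3.12) is thus $\frac c{12}\delta^2\log(p\bar p)\,\mathcal G_0$. In position space,
$$G=G^{(0)}\Big[1+\frac{c\,h(2h+1)}6\,\frac{\kappa^2}{x^2\bar x^2}+O(\kappa^3)\Big]. \tag{3.13}$$

The predictions in subsections 3.3 and 3.4 of [2] read instead $\mathcal G_0\,\frac{\Gamma(1-2\delta)}{\Gamma(2+2\delta)}(p\bar p)^{2\delta}$, up to the choice of scale. They contain the term $2\delta\log(p\bar p)\,\mathcal G_0$, which corresponds to
$$G=G^{(0)}\Big[1-\frac{4h\kappa}{x\bar x}+\dots\Big]. \tag{3.14}$$

Field theory decides between the two.

*First order.* The correction is proportional to $\langle OO\,T\bar T\rangle$, which vanishes because $O$ is chiral and $\langle\bar T\rangle=0$. A local redefinition $O\to O+\kappa O'$ adds the CFT correlator $\langle OO'\rangle$. This is holomorphic at separated points, so it cannot produce $x^{-2h-1}\bar x^{-1}$. Thus no local operator that reduces to $\mathcal K^a$ or $\mathcal T$ has the two-point function (3.14).

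*Second order.* The OPE with the perturbation gives $\bar\partial O=-\kappa\,\partial(O\bar T)+O(\kappa^2)$. Applying this to both operators,
$$\bar\partial^2G=\kappa^2\,\partial^2\Big(\frac c{2\bar x^4}\,G^{(0)}\Big)+O(\kappa^3).$$
Dimensional analysis and rotation invariance leave a unique solution, which is (3.13). For $\mathcal T$ it gives the term $\frac56c^2\kappa^2/(x^6\bar x^2)$, known from [20].

The second test is sensitive to the central charge. On the worldsheet, $c=6$ arises from the even Jacobian, the odd Jacobian and the radial field, which contribute $24$, $-12$ and $-6$, respectively. The agreement checks their sum.

## 4 Discussion

We constructed physical operators for the (NS,NS) long strings of the deformed $k=1$ theory, and reduced all their tree-level correlators to those of the undeformed seed. The result has a geometric reading. Going around $z_i$ shifts $X$ by $2\pi i\ell_i$. An operator of winding $w$ and momentum $p$ therefore creates a $w$-fold branch point together with a dislocation of size proportional to $\kappa p$. Equation (3.2) is the seed correlator on the resulting surface, integrated over its moduli with a flat measure. For the string considered here, this answers the questions about higher-point functions and twisted sectors that were raised in [6] for the tensionless string.

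Equation (3.2) is a statement about the worldsheet theory. We compared it with $T\bar T$ field theory at first order for all winding-one correlators of primaries, and at second order for chiral two-point functions. We have not proved agreement with an independent field-theory definition to all orders. In particular, we have not shown that the operators in (3.12) are components of exactly conserved currents beyond the order tested.

Three further problems are left open. One is the convergence of the series for $n\ge3$, together with its contact terms. Another is the extension to Ramond operators, which is needed to follow the spacetime supercurrents of the superstring on deformed $AdS_3\times\mathbb T^3$. The third is higher genus, where $dX$ can also have periods around the handles.

## A The integral over moduli

In the appendices we display holomorphic factors only. The symbol $\doteq$ denotes equality up to a phase and a factor that depends only on the $w_i$. We write ${\rm Van}$ for a Vandermonde determinant.

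Put $\partial X=CS/Q$, where
$$Q=\prod_a(z-\lambda_a)^2\prod_j(z-z_j),\qquad S=\prod_{A=1}^M(z-\zeta_A).$$

**Even moduli.** A variation of $X$ at fixed $z$ has the form $P/Q$, with $\deg P\le M+2$. Its partial-fraction coefficients are $d\gamma_\infty$, $d\xi_a$, $\xi_ad\lambda_a$ and $-\ell_jdz_j$. The linear map from these to the coefficients of $P$ has the confluent Vandermonde determinant
$$D=\prod_{a<b}\lambda_{ab}^4\prod_{a,j}(\lambda_a-z_j)^2\prod_{j<l}z_{jl}.$$

Möbius transformations act on $X$ by pull-back. This includes a shift of $\gamma_\infty$, which is immaterial since $\sum p_i=0$. They give $P=CS\chi$ with $\deg\chi\le2$. Decompose a general $P$ as $CS\chi+P_0$, with $\deg P_0<M$. The critical values $t_A=X(\zeta_A)$ then vary by $dt_A=P_0(\zeta_A)/Q(\zeta_A)$. It follows that
$$\frac{d\gamma_\infty\prod d\lambda_a\,d\xi_a\prod dz_j}{d^3\chi}\doteq C^3K\prod_Adt_A,\qquad K=\frac{\prod_AQ(\zeta_A)}{{\rm Van}(\zeta)\,D\prod\xi_a\prod\ell_j}. \tag{A.1}$$

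The leading coefficients of $\partial X$ at $\lambda_a$ and $z_j$ are $-\xi_a$ and $\ell_j$. Therefore
$$\prod_AQ(\zeta_A)\doteq\prod_aS(\lambda_a)^2\prod_jS(z_j)\doteq C^{-M-2}D^2\prod\xi_a^2\prod\ell_j .$$
We also have $\prod_A\partial^2X(\zeta_A)\doteq C^M\,{\rm Van}(\zeta)^2/\prod_AQ(\zeta_A)$. Using each of these relations once in $K^2$, we obtain
$$(CK)^{-2}\doteq\prod_j\ell_j\prod_A\partial^2X(\zeta_A). \tag{A.2}$$

Near $z_i$, the normal form gives $dt_A=\sum_my_A^m\,db_{i,m}$. On a deformed covering map it also gives
$$\ell_i\prod_{A\in i}\partial^2X(\zeta_A)\doteq{\rm Van}(y_A)^2\prod_{A\in i}y_i'(\zeta_A)^2 .$$
Define $Y=\prod_i\prod_{A\in i}y_i'(\zeta_A)$. Then (A.2) says that $CK\prod_i{\rm Van}(y_A)\doteq Y^{-1}$, and the measure (A.1) equals
$$C^2\,Y^{-1}\prod_{i,m}db_{i,m}. \tag{A.3}$$
This has a finite, non-zero limit as $\ell_j\to0$.

**Odd moduli.** To linear order, the $\theta$ component of $X$ is
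$$\Psi=\sum_a\Big[\frac{\xi_a\theta_a}{(z-\lambda_a)^2}+\frac{\pi_a}{z-\lambda_a}\Big]-\sum_j\frac{\ell_j\theta_j}{z-z_j}=\frac PQ,\qquad\deg P\le M+1 .$$
Odd Möbius transformations give $P=CS\epsilon$ with $\deg\epsilon\le1$. Repeating the steps that led to (A.1), the linear map from the $M$ values $\Psi(\zeta_A)$ to the odd moduli has determinant $C^2K$.

A local odd change of coordinates adds a multiple of $\partial X$ to $\Psi$, and this vanishes at $\zeta_A$. Hence
$$\Psi(\zeta_A)=y_i'(\zeta_A)^{1/2}\sum_m\eta_{i,m}y_A^m .$$
The map from the $\eta_{i,m}$ to the odd moduli thus has determinant $C^2K\,Y^{1/2}\prod_i{\rm Van}(y_A)\doteq CY^{-1/2}$. The Berezin integral of $\prod\eta_{i,m}$ is the inverse of this.

For both strings, the total Jacobian is therefore $(C^2Y^{-1})^\sigma$. Multiplying by $\prod\xi_a^{-2\sigma}\prod\rho_i^\sigma$ gives $W^\sigma$.

## B The radial field

At vanishing odd moduli, the radial fermion and the fields of $\mathcal N$ enter exactly as in the seed. It remains to compare $\Phi$ with $\phi$.

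All Fock states of $\phi$ are generated by Taylor expanding $:\!\prod_le^{\alpha_l\phi(y_l)}\!:$, so it is enough to treat such products. The correlator also contains the charges in (2.11) and (2.2). These are $e^{n_B\Phi/\sqrt2}$, where $B$ runs over the points $\zeta_A$, $z_j$, $\lambda_a$, and $n_B=1,-1,-2$ is the order of $\partial X$ at $B$.

Two rules determine the answer. Normal ordering in the coordinate $y_i$ supplies a factor $(y-\tilde y)^{\alpha\tilde\alpha}$ for each pair of charges belonging to the $i$-th operator. Passing from $y_i$ to $z$ supplies a factor $(y_i')^{\alpha^2/2+\alpha/\sqrt2}$ for each such charge. We sort the logarithm of the result by its degree in the $\alpha_l$.

**Quadratic terms.** These are precisely those of the seed boson, inserted in the coordinates $y_i$.

**Linear terms.** Let $\hat z_l$ be the position of the charge $\alpha_l$ in the $z$ plane. The coefficient of $\alpha_l/\sqrt2$ is
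$$\log y_i'(\hat z_l)+\sum_{B\in i}n_B\log(y_l-y_B)-\sum_Bn_B\log(\hat z_l-z_B)=\log\frac{y_i'\;\partial_yX/w_i}{\partial_zX/C}=\log\frac C{w_i}.$$
The dependence on $C$ cancels because $\sum_l\alpha_l=0$. What is left is a factor $w_i^{is_i}$ for each operator.

**Constant terms.** Let $L_B=C\prod_{B'\ne B}z_{BB'}^{n_{B'}}$ be the leading coefficient of $\partial X$ at $B$. Since $\sum_Bn_B=-2$,
$$\prod_{B<B'}z_{BB'}^{-n_Bn_{B'}/2}\doteq\Big(C^2\prod_BL_B^{n_B}\Big)^{-1/4}=\Big(C^2\prod_A\partial^2X(\zeta_A)\prod_j\ell_j^{-1}\prod_a\xi_a^{-2}\Big)^{-1/4}.$$
In the same way, normal ordering gives $\prod_i\big(\ell_i^{-1}\prod_{A\in i}\partial_y^2X(y_A)\big)^{1/4}$, and the change of coordinates gives $Y^{3/4}\prod_i\rho_i^{-1/4}$. At a critical point, $\partial^2X=(y')^2\,\partial_y^2X$. The product of the three factors is therefore
$$\Big(C^2\prod_a\xi_a^{-2}\prod_i\rho_i\;Y^{-1}\Big)^{-1/4}=W^{-1/4},$$
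as used in subsection 3.1.

## C Two operators of winding $w$

Define the degree-$w$ map $f(z)$ by
$$\frac{f-x_1}{f-x_2}=\Big(\frac{z-z_1}{z-z_2}\Big)^w .$$
Let $\tilde X(f)=f+\frac\ell w\log\frac{f-x_1}{f-x_2}$ be the winding-one map with $\ell\to\ell/w$. Denote its normal coordinates by $\tilde y_i$, and its data (3.7) by $\rho,\omega$.

The composition $X=\tilde X\circ f$ has the form (2.6), with $\gamma=f$. It has normal coordinates $y_i=\tilde y_i^{1/w}$ and the same $b_i$ as $\tilde X$. It is therefore the required deformed covering map. The measure and $\mathcal E$ are those of the winding-one problem with $\kappa\to\kappa/w$.

Since $\tilde X(f)=f+O(1/f)$, the residues of $X$ are undeformed. The pole at infinity again cancels $C^2$. Each $y_i'(z_i)$ is its undeformed value times $\rho^{1/w}$.

It remains to compute $Y$. Let $\tilde\zeta$ be one of the two critical points of $\tilde X$. It obeys $(\tilde\zeta-x_1)(\tilde\zeta-x_2)=-\ell x_{12}/w$. Its $w$ preimages $\zeta_A$ satisfy
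$$\prod_A(\zeta_A-z_1)(\zeta_A-z_2)=\pm z_{12}^{2w}\,\frac{(\tilde\zeta-x_1)(\tilde\zeta-x_2)}{x_{12}^2}.$$
Now use
$$f'=\frac{w\,z_{12}\,(f-x_1)(f-x_2)}{x_{12}\,(z-z_1)(z-z_2)},\qquad y'(\zeta_A)=\frac{\omega f'(\zeta_A)}{w\,y_A^{w-1}},\qquad\prod_Ay_A=\pm\frac\ell w .$$
These give $\prod_Ay'(\zeta_A)=\pm\omega^w\,x_{12}/z_{12}^w$, which is $\omega^w$ times its undeformed value. Thus $W$ is multiplied by $\rho^{2/w}\omega^{-2w}$.

We collect the measure factor $\omega^2$, the factor from $W^{c/24}$, the factor $\rho^{-2\Delta/w}$ from the seed correlator, and $\rho^{-2\delta/w}$ from $\mathcal E$. The result is
$$\omega^{2-\frac{wc}{12}}\,\rho^{\frac c{12w}-\frac{2\Delta}w-\frac{2\delta}w}=\omega^{2-\frac{wc}{12}}\,\rho^{\frac{wc}{12}-2h-\frac{2\delta}w},\qquad h=\frac\Delta w+\frac{c(w^2-1)}{24w}.$$
This is $R_h$ of (3.8) with $c\to wc$ and $\kappa\to\kappa/w$.
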